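\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\p}{\partial}
\newcommand{\vphi}{\varphi}

\begin{document}

\title{A short derivation of the Landau--Coulomb hierarchy from the Kac model}
\author{Claude}
\date{Autonomous unpublished manuscript}
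\maketitle

\begin{abstract}
We give a short proof of the theorem of Carrillo and Guo that the limit points of the marginals of the Kac model with Coulomb interaction solve the Landau hierarchy. The decay of the Fisher information, including the two-particle estimate of Guillen and Silvestre, is proved by an elementary computation on a single collision sphere. Under the original assumptions, the marginals converge along subsequences in $L^1$, uniformly on bounded time intervals.
\end{abstract}

\section{Introduction}

The equation proposed by Landau in 1936 \cite{Landau} describes how the velocities in a plasma change under many weak Coulomb collisions. Its coefficients are
\[
A(z)=\frac1{|z|}\Big(\operatorname{Id}-\frac{z\otimes z}{|z|^2}\Big),\qquad B(z)=\operatorname{div}A(z)=-\frac{2z}{|z|^3},\qquad z\in\R^3\setminus\{0\}.
\]
To two velocities $v^i\ne v^j$ one attaches the operator $L_{ij}=(\nabla_{v^i}-\nabla_{v^j})\cdot A(v^i-v^j)(\nabla_{v^i}-\nabla_{v^j})$, that is,
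\begin{equation}\label{Lij}
L_{ij}\vphi=A(v^i-v^j):(\nabla_{v^i}-\nabla_{v^j})^{\otimes2}\vphi+2B(v^i-v^j)\cdot(\nabla_{v^i}-\nabla_{v^j})\vphi .
\end{equation}
The space-homogeneous Landau--Coulomb equation is then $\p_tf=\int_{\R^3}L_{12}(f\otimes f)\dd v^2$ with $f(0)=f^0$. The tensor powers of a solution satisfy a linear system, the Landau hierarchy
\begin{equation}\label{hierarchy}
\p_tf_m=\sum_{i=1}^m\int_{\R^3}L_{i,m+1}f_{m+1}\dd v^{m+1},\qquad f_m(0)=(f^0)^{\otimes m},\qquad m\ge1 .
\end{equation}

Kac's programme \cite{Kac} asks for a derivation of such equations from $N$ particles whose random collisions conserve momentum and energy. In the Landau case, the joint density of the particles obeys the Liouville equation
\begin{equation}\label{Liouville}
\p_tf_N=\frac1N\sum_{1\le i<j\le N}L_{ij}f_N,\qquad f_N(0)=(f^0)^{\otimes N}.
\end{equation}
The first task is to show that the marginals of $f_N$ accumulate only at solutions of \eqref{hierarchy}. The obstacle is that $A$ is both singular and degenerate.

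For Maxwellian molecules and hard potentials, where $A$ is locally bounded, propagation of chaos was proved by Carrapatoso \cite{Carrapatoso} and Fournier--Guillin \cite{FG}. In the Coulomb case, Miot--Pulvirenti--Saffirio \cite{MPS} obtained the hierarchy from a modification of \eqref{Liouville}. Carrillo--Guo \cite{CG} obtained it from \eqref{Liouville} itself, for all data of finite energy, entropy and Fisher information. Propagation of chaos was then proved by Feng--Wang \cite{FW} for \eqref{Liouville}, by Tabary \cite{Tabary} for a regularised diffusion, and by Du \cite{Du} for a jump process. In the Coulomb case these three theorems require higher moments, so they do not contain the result of \cite{CG}. Rates of convergence are given in \cite{FW2,Du2}.

The estimate behind \cite{CG} is the decay of the Fisher information of $f_N$; see Fournier--Mischler \cite{FM} for the Boltzmann analogue. For $N=2$ this decay was discovered by Guillen--Silvestre \cite{GS}, and their estimate is quoted as an input in \cite{CG,Tabary,Du}.

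Our contribution is a short proof of the main theorem of \cite{CG} that uses no result from kinetic theory. It rests on two simplifications.

The first concerns the Fisher information. The flow of $L_{ij}$ is a heat flow on a family of two-dimensional spheres, and we prove the decay on each sphere separately (Lemma \ref{lem:pair}). One identity treats all derivatives, including those in the other $N-2$ velocities. Since spheres are compact, nothing has to be arranged at infinity or near $v^i=v^j$. The coordinates, the rotation fields and the use of evenness are taken from \cite{GS}. The idea of combining a trace inequality with the spectral gap for the square root is in \cite{GS} and Ji \cite{Ji}, and goes back to Bakry--\'Emery \cite{BE} and Rothaus \cite{Rothaus}. We observe that for the Coulomb potential the crude bound $(\operatorname{tr}M)^2\le3|M|^2$ on $3\times3$ matrices suffices, so Bochner's formula and curvature terms are not needed. In the normalisation of \cite{Ji} we obtain the constant $18/5$. This is weaker than the constants $19/4$ of \cite{GS} and $11/2$ of \cite{Ji}, but exceeds the required $9/4$.

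The second concerns the limits. By the inequalities of Hardy and Cauchy--Schwarz, the singular collision term is H\"older continuous for the $L^1$ distance on a compact set which contains all the marginals (Lemmas \ref{lem:Hardy} and \ref{lem:compact}). This replaces the splitting into near, intermediate and far collisions in \cite{CG}, and it serves both to construct $f_N$ and to let $N\to\infty$. Fisher information was used to control a singular interaction in \cite{FHM}, and Hardy's inequality is used for that purpose in \cite{Du,Du2}.

To pass from one pair to $N$ particles we follow Du \cite{Du}, whose work is the closest to ours. The jump approximation \eqref{jump}, the convexity argument for its Fisher information, and the idea of recovering \eqref{Liouville} as its limit are all due to Du. See also the numerical scheme of \cite{DLXY}.

\subsection{Main results}

We write $V_n=(v^1,\dots,v^n)\in\R^{3n}$. A \emph{density} is a probability density with finite second moment. It is \emph{symmetric} if it is invariant under permutations of $v^1,\dots,v^n$. Its normalised entropy and Fisher information are
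\[
\cH_n(g)=\frac1n\int_{\R^{3n}}g\log g,\qquad \cI_n(g)=\frac1n\int_{\R^{3n}}\frac{|\nabla g|^2}{g}=\frac4n\int_{\R^{3n}}|\nabla\sqrt g|^2,
\]
with $\cI_n(g)=\infty$ if $\sqrt g\notin H^1$.

\begin{remark}\label{rem:classical}
We use two classical properties of these functionals; see for example \cite{HM}.
\begin{itemize}
\item[(a)] On densities with second moment at most a given constant, $\cH_n$ and $\cI_n$ are convex and lower semicontinuous in $L^1$.
\item[(b)] If $g$ is symmetric and $g_m$ is its marginal in $V_m$, then $\cH_m(g_m)\le\cH_n(g)$ and $\cI_m(g_m)\le\cI_n(g)$, with equality for tensor powers. The first is Han's inequality \cite[Section 17.6]{CT}. The second follows from $\cI_n(g)=\int|\nabla_{v^1}g|^2/g$ and Cauchy--Schwarz.
\end{itemize}
\end{remark}

The assumption and the definitions below are those of \cite{CG}, written with \eqref{Lij}. As there, a \emph{test function} is a compactly supported element of $W^{4,\infty}$. We use only that it is $C^2$.

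\begin{assumption}\label{ass}
The density $f^0$ on $\R^3$ has mean zero and satisfies
\[
\int_{\R^3}|v|^2f^0=3,\qquad H_0:=\cH_1(f^0)<\infty,\qquad I_0:=\cI_1(f^0)<\infty .
\]
\end{assumption}

\begin{definition}[Weak solutions of the Liouville equation]\label{def:Liouville}
A measurable family $(f_N(t))_{t\ge0}$ of symmetric densities with $f_N(0)=(f^0)^{\otimes N}$ is a weak solution of \eqref{Liouville} if $\int|V_N|^2f_N(t)=3N$ for all $t$, if $\cH_N(f_N(t))$ and $\cI_N(f_N(t))$ are nonincreasing in $t$, and if
\begin{equation}\label{weakL}
\int\vphi f_N(t)-\int\vphi\,(f^0)^{\otimes N}=\frac1N\sum_{i<j}\int_0^t\!\!\int f_N(s)\,L_{ij}\vphi\dd V_N\dd s
\end{equation}
for all $t\ge0$ and all test functions $\vphi$ on $\R^{3N}$.
\end{definition}

A function $\vphi$ of $V_m$ is also regarded as a function of $V_n$ for $n>m$. Thus, for $i\le m$,
\[
L_{i,m+1}\vphi=A(v^i-v^{m+1}):\nabla^2_{v^iv^i}\vphi+2B(v^i-v^{m+1})\cdot\nabla_{v^i}\vphi .
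\]

\begin{definition}[Weak solutions of the Landau hierarchy]\label{def:hierarchy}
Measurable families of densities $(f_m(t))_{t\ge0}$ on $\R^{3m}$, $m\ge1$, form a weak solution of \eqref{hierarchy} if, for all $m$ and $t$,
\[
\int|V_m|^2f_m(t)=3m,\qquad \cH_m(f_m(t))\le H_0,\qquad \cI_m(f_m(t))\le I_0,
\]
and, for all test functions $\vphi$ on $\R^{3m}$,
\begin{equation}\label{weakH}
\int\vphi f_m(t)-\int\vphi\,(f^0)^{\otimes m}=\sum_{i=1}^m\int_0^t\!\!\int f_{m+1}(s)\,L_{i,m+1}\vphi\dd V_{m+1}\dd s .
\end{equation}
\end{definition}

The following statement contains \cite[Theorem 1.5]{CG}, together with the existence of the solutions to which it applies.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, equation \eqref{Liouville} has a weak solution for every $N\ge2$. Let $f_N$ be any such solutions and let $f_{N,m}$ be their marginals in $V_m$. Then every sequence of integers tending to infinity has a subsequence $(N_\ell)$ such that
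\begin{equation}\label{conv}
\lim_{\ell\to\infty}\ \sup_{0\le t\le T}\|f_{N_\ell,m}(t)-f_m(t)\|_{L^1(\R^{3m})}=0\qquad\text{for all }m\ge1,\ T>0,
\end{equation}
where $(f_m)_{m\ge1}$ is a weak solution of \eqref{hierarchy}. In particular, for fixed $m$, every adherence point of $(f_{N,m})_N$, even in the sense of distributions, is the $m$-th component of a weak solution of \eqref{hierarchy}.
\end{theorem}

\begin{remark}
By Sobolev's inequality and interpolation, \eqref{conv} also holds in $L^p(\R^{3m})$ for $1\le p<3m/(3m-2)$. The auxiliary result \cite[Proposition 3.3]{CG} states local convergence at a dense set of times for the endpoint exponent, where the Sobolev embedding is not compact. We neither claim nor need that endpoint.
\end{remark}

Section \ref{sec:Liouville} proves the decay of the Fisher information and constructs $f_N$. Section \ref{sec:conv} extracts limits of the marginals, and Section \ref{sec:limit} shows that they solve the hierarchy. The appendix, which is not used in the proof of Theorem \ref{thm:main}, shows that $f_N$ is unique and that its symmetry need not be assumed.

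\section{Uniform estimates for the Liouville equation}\label{sec:Liouville}

The goal of this section is the first assertion of Theorem \ref{thm:main}.

\begin{proposition}[Existence]\label{prop:exist}
Under Assumption \ref{ass}, for every $N\ge2$, equation \eqref{Liouville} has a weak solution in the sense of Definition \ref{def:Liouville}.
\end{proposition}

We start with a single pair $i<j$. Introduce $r>0$, $\sigma\in\Sph$ and $y\in\R^{3N-3}$ by
\[
r\sigma=\frac{v^i-v^j}{\sqrt2},\qquad y=\Big(\frac{v^i+v^j}{\sqrt2},\,(v^k)_{k\ne i,j}\Big).
\]
The map $V_N\mapsto(y,r\sigma)$ is orthogonal. Hence $\mathrm{d}V_N=r^2\dd y\dd r\dd\sigma$, $|V_N|^2=|y|^2+r^2$, and
\begin{equation}\label{polar}
|\nabla g|^2=|\nabla_yg|^2+(\p_rg)^2+r^{-2}|\nabla_\sigma g|^2,\qquad L_{ij}=\alpha(r)\Delta_\sigma,\qquad\alpha(r)=\sqrt2\,r^{-3}.
\end{equation}
Exchanging $v^i$ and $v^j$ replaces $\sigma$ by $-\sigma$. We call a function \emph{even} if it is invariant under this exchange. The flow of $L_{ij}$ is explicit:
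\[
(P^{ij}_tg)(y,r,\cdot)=e^{t\alpha(r)\Delta_\sigma}g(y,r,\cdot).
\]
It preserves positivity, evenness and the integral over each sphere. It therefore preserves integrals against functions of $|V_N|$ or of $|v^i-v^j|$. It is a contraction on $L^1(\R^{3N})$, and $P^{ij}_tg\to g$ in $L^1$ as $t\to0$, by dominated convergence in $(y,r)$.

\begin{lemma}[Decay for one pair]\label{lem:pair}
For every even density $g$ and every $t\ge0$,
\[
\cH_N(P^{ij}_tg)\le\cH_N(g),\qquad\cI_N(P^{ij}_tg)\le\cI_N(g).
\]
\end{lemma}

\begin{proof}
The first claim is Jensen's inequality on each sphere. For the second, let $\cI_N(g)<\infty$, and suppose first that $g$ is smooth and positive. Then $G=P^{ij}_tg$ is even, positive and smooth for $t\ge0$, $r>0$. Fix $(y,r)$. Up to \eqref{sphere}, all integrals are over $\Sph$. Set
\[
u=\log G,\qquad J=\int\frac{|\nabla_\sigma G|^2}{G}.
\]
The rotation fields $X_k=(e_k\times\sigma)\cdot\nabla_\sigma$, $k=1,2,3$, commute with $\Delta_\sigma$. They satisfy $\sum_kX_k^2=\Delta_\sigma$ and $\sum_k(X_k\phi)^2=|\nabla_\sigma\phi|^2$.

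Let $D$ be any of the derivatives $\p_{y_l}$, $\p_r$, $X_k$. Then $DG=G\,Du$ and $\p_tDG=\alpha\Delta_\sigma DG+(D\alpha)\Delta_\sigma G$. One integration by parts gives
\begin{equation}\label{identity}
\begin{aligned}
\ddt\int\frac{(DG)^2}{G}&=\alpha\int\Big(2Du\,\Delta_\sigma(G\,Du)-(Du)^2\Delta_\sigma G\Big)+2(D\alpha)\int Du\,\Delta_\sigma G\\
&=-2\alpha\int G\,|\nabla_\sigma Du|^2-2(D\alpha)\int\nabla_\sigma G\cdot\nabla_\sigma Du .
\end{aligned}
\end{equation}
Completing the square bounds this by $(D\alpha)^2J/(2\alpha)$. Since $\nabla_y\alpha=0$ and $\p_r\alpha=-3\alpha/r$, we get
\begin{equation}\label{radial}
\ddt\int\frac{|\nabla_yG|^2+(\p_rG)^2}{G}\le\frac92\,\frac{\alpha J}{r^2}.
\end{equation}

Next we compute $J'=\mathrm{d}J/\mathrm{d}t$ in two ways. Put $q=\sqrt G$, $a=\Delta_\sigma q$ and $b=|\nabla_\sigma q|^2/q$, so that $\p_tq=\alpha(a+b)$ and $q\Delta_\sigma u=2(a-b)$. Differentiating $J=4\int|\nabla_\sigma q|^2$ gives
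\begin{equation}\label{J1}
J'=-8\alpha\int a(a+b).
\end{equation}
On the other hand, sum \eqref{identity} over $D=X_k$, keep only the terms with $l=k$ below, and apply Cauchy--Schwarz:
\begin{equation}\label{J2}
J'=-2\alpha\sum_{k,l}\int G\,(X_lX_ku)^2\le-\frac{2\alpha}3\int G\,(\Delta_\sigma u)^2=-\frac{8\alpha}3\int(a-b)^2 .
\end{equation}
Adding $3/2$ times \eqref{J2} to \eqref{J1} cancels the product $ab$:
\[
\frac52J'\le-\alpha\int(12a^2+4b^2)\le-12\alpha\int(\Delta_\sigma q)^2\le-72\alpha\int|\nabla_\sigma q|^2=-18\alpha J .
\]
The last inequality holds because $q$ is even, and the eigenvalues of $-\Delta_\sigma$ on even functions are $0,6,20,\dots$ Together with \eqref{polar} and \eqref{radial}, this yields
\begin{equation}\label{sphere}
\ddt\int\frac{|\nabla G|^2}{G}\le\Big(\frac92-\frac{36}5\Big)\frac{\alpha J}{r^2}\le0 .
\end{equation}

Integrate \eqref{sphere} first in time and then against $r^2\dd y\dd r$. We obtain $4\int_{\{r>0\}}|\nabla\sqrt G|^2\dd V_N\le N\cI_N(g)$. The subspace $\{r=0\}$ has codimension three, so almost every line parallel to a coordinate axis misses it. Hence $\sqrt G\in H^1(\R^{3N})$ and $\cI_N(G)\le\cI_N(g)$.

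For general $g$, let $g_\varepsilon$ be its convolution with the centred Gaussian of covariance $\varepsilon\operatorname{Id}$. It is smooth, positive and even, and $\cI_N(g_\varepsilon)\le\cI_N(g)$ by convexity. As $P^{ij}_tg_\varepsilon\to P^{ij}_tg$ in $L^1$, lower semicontinuity concludes the proof.
\end{proof}

Both limits in this paper are taken inside the sets
\[
\cK_n=\Big\{\text{symmetric densities $g$ on }\R^{3n}:\ \int|V_n|^2g\le3n,\ \ \cH_n(g)\le H_0,\ \ \cI_n(g)\le I_0\Big\}.
\]
For $i<j\le n$, let $\cD^{ij}_n$ be the set of densities on $\R^{3n}$ which are even for the pair $(i,j)$ and satisfy $\int g\,|v^i-v^j|^{-2}\le I_0$. The flow $P^{ij}_t$ maps this set into itself.

\begin{lemma}[Continuity of the collision term]\label{lem:Hardy}
We have $\cK_n\subset\cD^{ij}_n$. If $g,\tilde g\in\cD^{ij}_n$ and $\vphi\in C^2_b(\R^{3n})$, then $gL_{ij}\vphi$ is integrable and, with $C$ depending only on $I_0$,
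\begin{equation}\label{Holder}
\Big|\int g\,L_{ij}\vphi\Big|\le C\|\nabla^2\vphi\|_\infty,\qquad
\Big|\int(g-\tilde g)\,L_{ij}\vphi\Big|\le C\|\nabla^2\vphi\|_\infty\|g-\tilde g\|_{L^1}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Hardy's inequality states that $\int\phi^2|v-w|^{-2}\dd v\le4\int|\nabla\phi|^2\dd v$ for $\phi\in H^1(\R^3)$ and $w\in\R^3$. For $g\in\cK_n$, apply it to $\sqrt g$ in the variable $v^i$:
\[
\int\frac{g}{|v^i-v^j|^2}\le4\int|\nabla_{v^i}\sqrt g|^2=\cI_n(g)\le I_0 .
\]
This proves the inclusion. Integrability follows from $|L_{ij}\vphi|\le C_\vphi(1+|v^i-v^j|^{-2})$.

Since $L_{ij}$ commutes with the exchange of $v^i$ and $v^j$, we may replace $\vphi$ by its even part $\bar\vphi$ in both integrals. The vector $(\nabla_{v^i}-\nabla_{v^j})\bar\vphi$ vanishes on $\{v^i=v^j\}$, so \eqref{Lij} gives
\begin{equation}\label{pointwise}
|L_{ij}\bar\vphi|\le\frac{C\|\nabla^2\vphi\|_\infty}{|v^i-v^j|}.
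\end{equation}
By Cauchy--Schwarz, $\int g\,|v^i-v^j|^{-1}\le I_0^{1/2}$ and $\int|g-\tilde g|\,|v^i-v^j|^{-1}\le(2I_0\|g-\tilde g\|_{L^1})^{1/2}$.
\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $g_k:[0,\infty)\to\cK_n$. Suppose that, for each test function $\vphi$, the maps $t\mapsto\int\vphi g_k(t)$ are Lipschitz uniformly in $k$. Then a subsequence converges in $C([0,T];L^1)$, for every $T$, to a curve in $\cK_n$.
\end{lemma}

\begin{proof}
The square roots of the elements of $\cK_n$ are bounded in $H^1$, and $\int_{|V_n|>R}g\le3n/R^2$ on $\cK_n$. By Rellich's theorem these square roots are relatively compact in $L^2$, so $\cK_n$ is relatively compact in $L^1$. It is closed by Fatou's lemma and Remark \ref{rem:classical}(a).

Choose test functions $\vphi_l$ with $|\vphi_l|\le1$ that separate the points of $L^1$. The metric $\sum_{l\ge1}2^{-l}|\int\vphi_l(g-\tilde g)|$ is dominated by the $L^1$ distance, so the two are uniformly equivalent on the compact set $\cK_n$. The curves $g_k$ are equicontinuous for this metric, and the Arzel\`a--Ascoli theorem applies.
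\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
For $h>0$ let $\lambda=(N-1)/(2h)$ and define, following \cite{Du}, the $L^1$ contractions
\begin{equation}\label{jump}
Q_h=\binom N2^{-1}\sum_{i<j}P^{ij}_h,\qquad S^h_t=e^{\lambda t(Q_h-1)}=e^{-\lambda t}\sum_{k\ge0}\frac{(\lambda t)^k}{k!}Q_h^k .
\end{equation}
The average $Q_h$ maps symmetric densities to symmetric densities and preserves the law of $|V_N|$. By Lemma \ref{lem:pair} and convexity, it increases neither $\cH_N$ nor $\cI_N$ on them. By Remark \ref{rem:classical}(a), the convex combination $S^h_t$ of its powers has the same properties. In particular $f^h(t):=S^h_t(f^0)^{\otimes N}\in\cK_N$.

\emph{The equation.} We have $\p_tf^h=\frac1{Nh}\sum_{i<j}(P^{ij}_h-1)f^h$. Let $M^{ij}_h=\frac1h\int_0^hP^{ij}_\tau\dd\tau$, an $L^1$ contraction that preserves $\cD^{ij}_N$. For a test function $\vphi$, the heat equation on each sphere gives
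\begin{equation}\label{weakh}
\int\vphi f^h(t)-\int\vphi\,(f^0)^{\otimes N}=\frac1N\sum_{i<j}\int_0^t\!\!\int\big(M^{ij}_hf^h(s)\big)L_{ij}\vphi\dd V_N\dd s,
\end{equation}
the integrals being absolutely convergent by Lemma \ref{lem:Hardy}. By the first bound in \eqref{Holder}, Lemma \ref{lem:compact} applies. So $f^h\to f_N$ in $C([0,T];L^1)$ for all $T$, along a sequence $h\to0$, with $f_N(t)\in\cK_N$. Then $M^{ij}_hf^h(s)\to f_N(s)$ in $L^1$ for every $s$. By \eqref{Holder} and dominated convergence in $s$, the limit of \eqref{weakh} is \eqref{weakL}.

\emph{Energy and monotonicity.} The law of $|V_N|$ under $f^h(t)$ depends on neither $t$ nor $h$. It is therefore the same under $f_N(t)$, and energy is conserved. For $0\le s\le t$,
\[
\|S^h_{t-s}f_N(s)-f^h(t)\|_{L^1}\le\|f_N(s)-f^h(s)\|_{L^1}\to0,
\]
so $S^h_{t-s}f_N(s)\to f_N(t)$ in $L^1$. Hence $\cI_N(f_N(t))\le\liminf_h\cI_N(S^h_{t-s}f_N(s))\le\cI_N(f_N(s))$, and likewise for $\cH_N$.
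\end{proof}

\section{Convergence of the marginals}\label{sec:conv}

From now on $f_N$ is an arbitrary weak solution of \eqref{Liouville}. By Remark \ref{rem:classical}(b), $f_{N,m}(t)\in\cK_m$ for all $t\ge0$ and $m\le N$. Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_R=\chi(|V_N|/R)$.

\begin{proposition}[$L^1$-convergence]\label{prop:conv}
Every sequence of integers tending to infinity has a subsequence along which \eqref{conv} holds, for some curves $f_m:[0,\infty)\to\cK_m$. Moreover, $f_m(t)$ is the marginal of $f_{m+1}(t)$.
\end{proposition}

\begin{proof}
Let $m<N$ and let $\vphi$ be a test function on $\R^{3m}$. By \eqref{polar}, $L_{ij}(\chi_R\vphi)=\chi_RL_{ij}\vphi$. Insert $\chi_R\vphi$ in \eqref{weakL} and let $R\to\infty$, using the integrability in Lemma \ref{lem:Hardy}. By the symmetry of $f_N$, we obtain the BBGKY hierarchy
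\begin{equation}\label{BBGKY}
\begin{aligned}
\int\vphi f_{N,m}(t)-\int\vphi\,(f^0)^{\otimes m}={}&\frac1N\sum_{i<j\le m}\int_0^t\!\!\int f_{N,m}\,L_{ij}\vphi\dd V_m\dd s\\
&+\frac{N-m}N\sum_{i=1}^m\int_0^t\!\!\int f_{N,m+1}\,L_{i,m+1}\vphi\dd V_{m+1}\dd s .
\end{aligned}
\end{equation}
By \eqref{Holder}, the right-hand side is Lipschitz in $t$ uniformly in $N$. Lemma \ref{lem:compact} and a diagonal extraction in $m$ give \eqref{conv}. The last claim holds because taking a marginal is continuous in $L^1$.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

\begin{proposition}\label{prop:limit}
The limits $(f_m)_{m\ge1}$ in Proposition \ref{prop:conv} form a weak solution of \eqref{hierarchy} in the sense of Definition \ref{def:hierarchy}.
\end{proposition}

\begin{proof}
By \eqref{Holder}, the right-hand sides of \eqref{BBGKY} and \eqref{weakH} differ by at most
\[
Ct\,\|\nabla^2\vphi\|_\infty\Big(\frac{m^2}N+m\sup_{s\le t}\|f_{N,m+1}(s)-f_{m+1}(s)\|_{L^1}^{1/2}\Big).
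\]
This tends to zero along $N_\ell$, which proves \eqref{weakH}. The bounds on entropy and Fisher information hold because $f_m(t)\in\cK_m$.

It remains to check that no energy is lost. By symmetry and consistency of the $f_m$, it suffices to take $m=1$. Use $\vphi_R(v^1)=|v^1|^2\chi(|v^1|/R)$ in \eqref{weakH}, and replace it on the right-hand side by its even part $\bar\vphi_R=\frac12(\vphi_R(v^1)+\vphi_R(v^2))$. On $\{|V_2|<R\}$ we have $\bar\vphi_R=|V_2|^2/2$, so $L_{12}\bar\vphi_R=0$ there. The Hessian of $\vphi_R$ is bounded uniformly in $R$, so \eqref{pointwise} gives
\[
\Big|\int\vphi_R\,\big(f_1(t)-f^0\big)\Big|\le C\int_0^t\!\!\int_{|V_2|\ge R}\frac{f_2(s)}{|v^1-v^2|}\dd V_2\dd s .
\]
As $R\to\infty$, the right-hand side tends to zero by Lemma \ref{lem:Hardy} and dominated convergence. Thus $\int|v|^2f_1(t)=3$.
\end{proof}

Propositions \ref{prop:exist}, \ref{prop:conv} and \ref{prop:limit} prove Theorem \ref{thm:main} up to its last sentence. For that sentence, apply \eqref{conv} to a sequence along which $f_{N,m}$ tends to the given adherence point. By uniqueness of distributional limits, this point is $f_m$. \qed

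\appendix
\section{Uniqueness for the Liouville equation}

The following is a renormalised form of the relative entropy computation in \cite[Remark 2.6]{CG}. With Proposition \ref{prop:exist}, it shows that deleting the word ``symmetric'' from Definition \ref{def:Liouville} changes nothing.

\begin{proposition}
Two measurable families $f,g$ of densities on $\R^{3N}$, not necessarily symmetric, which have bounded Fisher information and satisfy \eqref{weakL}, coincide.
\end{proposition}

\begin{proof}
Write $\cL=\frac1N\sum_{i<j}L_{ij}=\operatorname{div}(\mathbf A\nabla\,\cdot\,)$. The matrix $\mathbf A$ is symmetric, nonnegative and smooth on $\Omega=\{v^i\ne v^j\text{ for all }i<j\}$. Put $F_1=1+f$, $F_2=1+g$ and $W_k=\mathbf A\nabla F_k$. Then $\p_tF_k=\operatorname{div}W_k$ in $\Omega$, and
\[
E=\sum_{k=1,2}\Big(|W_k|+\frac{|W_k|^2+|\nabla F_k|^2}{F_k}\Big)\in L^1_{\rm loc}([0,\infty)\times\Omega).
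\]
For $M>0$, the function $\Psi(x_1,x_2)=(x_1^{-1}+x_2^{-1}+M^{-1})^{-1}$ is concave on $[1,\infty)^2$. It satisfies $0\le\Psi\le M$, $|\p_k\Psi|\le1$ and $|\p_{kl}\Psi|\le2(x_kx_l)^{-1/2}$. For $w=\Psi(F_1,F_2)$ and $0\le\zeta\in C_c^\infty(\Omega)$, we have
\begin{equation}\label{chain}
\int\zeta\,\big(w(t)-w(0)\big)=-\int_0^t\!\!\int\Big(\sum_k\p_k\Psi\,W_k\cdot\nabla\zeta+\zeta\sum_{k,l}\p_{kl}\Psi\,W_k\cdot\nabla F_l\Big)\ge\int_0^t\!\!\int w\,\cL\zeta .
\end{equation}
Indeed, the equality holds when $F_k$ and $W_k$ are convolved in $V_N$ with a mollifier $\rho_\varepsilon$ of small support. By Cauchy--Schwarz, the integrand is then bounded by $C\,E*\rho_\varepsilon$, which converges in $L^1((0,t)\times\operatorname{supp}\zeta)$. So we may let $\varepsilon\to0$. The inequality follows from concavity and $\sum_k\p_k\Psi\,W_k=\mathbf A\nabla w$.

Take $\zeta=\chi_R\prod_{i<j}\theta_{ij}$, where $\theta_{ij}=1-\chi(|v^i-v^j|/\delta)$ and $0<\delta<1$. Since $L_{kl}$ commutes with multiplication by $\chi_R\theta_{kl}$,
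\[
|L_{kl}\zeta|\le C_N\,\delta^{-2}\chi_R\,\big(1+|v^k-v^l|^{-2}\big)\sum_{\{i,j\}\ne\{k,l\}}\mathbf 1_{\{|v^i-v^j|\le2\delta\}} .
\]
For distinct pairs, $v^i-v^j$ and $v^k-v^l$ are independent linear coordinates, so $\|\cL\zeta\|_{L^1}\le C_{N,R}\,\delta$. Let $\delta\to0$ and then $M\to\infty$ in \eqref{chain}. Using $F_1(0)=F_2(0)$ and then $\cL\chi_R=0$, we find
\[
\int\chi_R\,\frac{F_1F_2}{F_1+F_2}(t)\ge\int\chi_R\,\frac{F_1+F_2}4(0)=\int\chi_R\,\frac{F_1+F_2}4(t).
\]
This says that $\int\chi_R\,(F_1-F_2)^2/(F_1+F_2)\le0$ at time $t$. As $R$ is arbitrary, $f(t)=g(t)$.
\end{proof}

\end{document}
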